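\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R}^n}
\def\zz{{\mathbb Z}}
\def\cx{{\mathcal X}}
\def\cd{{\mathcal D}}
\def\ch{{\mathcal H}}
\def\cm{{\mathcal M}}
\def\cp{{\mathcal P}}
\def\ca{{\mathcal A}}
\def\qq{{\mathbb Q}}
\def\vz{\varphi}
\def\oz{\omega}
\def\lz{\lambda}
\def\fz{\infty}
\def\ls{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\hv{\widehat\varphi}
\def\tw{{T_\varphi}}
\def\tb{{\widetilde T_\varphi}}
\def\ts{{T^\sharp_\varphi}}
\def\tv{{T^\sharp_{\varphi,\mathrm v}}}
\def\bmo{\mathrm{BMO}}
\def\vmo{\mathrm{VMO}}
\def\dist{\mathop\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

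\begin{document}

\title{\Large\bf Generalized Vanishing Mean Oscillation Spaces\\ and Their Duals without Concavity
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 42B30, 46E30, 46A16.
\endgraf{\it Key words and phrases.} divergence form elliptic operator, Orlicz-Hardy space, sharp maximal function, tent space, Banach envelope, VMO, dual.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
{\bf Abstract.} Let $L$ be a complex divergence form elliptic operator on $\rn$. For concave Orlicz functions $\oz$, Jiang and Yang proved that the Banach completion of the Orlicz-Hardy space $H_{\oz,L^*}$ is the dual of a generalized VMO space. In this paper, we extend this duality to every Orlicz function of positive lower type and finite upper type, and to a class of Musielak-Orlicz functions which includes variable exponents crossing the value $1$. The VMO space is defined through a nonlinear sharp maximal function. We also compute the norm of the Banach completion directly from the area function, with no infimum over decompositions. The results hold for operators with a bounded $H_\fz$ functional calculus and Davies-Gaffney estimates on doubling spaces of infinite measure.
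\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Fefferman and Stein \cite{fs} identified the dual of the Hardy space $H^1(\rn)$ with $\bmo(\rn)$. Coifman and Weiss \cite{cw} then found that $H^1(\rn)$ is itself the dual of a space of functions with vanishing mean oscillation. For $p<1$, the space $H^p$ is not normable, and its place in such a duality is taken by its Banach completion, also called its Banach envelope. This envelope was computed by Duren, Romberg and Shields \cite{drs} on the disc and by Mendez and Mitrea \cite{mm} on $\rn$. For Orlicz functions, see Janson \cite{ja} and Pavlovi\'c \cite{pa}.

Deng et al.\ \cite{ddsty} obtained the Coifman-Weiss duality for Hardy spaces associated with operators whose heat kernels have pointwise bounds. Such bounds may fail for
\begin{equation}\label{1.1}
Lf\equiv-\mathop\mathrm{div}(A\nabla f),
\end{equation}
where $A$ is a uniformly elliptic matrix with entries in $L^\fz(\rn,{\mathbb C})$. The Hardy space theory of these operators is due to Hofmann and Mayboroda \cite{hm}, and its Orlicz version to Jiang and Yang \cite{jy0}.

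Let $\oz$ be a \emph{concave} Orlicz function of positive lower type and $\rho(t)\equiv t^{-1}/\oz^{-1}(t^{-1})$. The main theorem of Jiang and Yang \cite[Theorem 4.2]{jy} states that
\begin{equation}\label{1.2}
(\vmo_{\rho,L}(\rn))^*=B_{\oz,L^*}(\rn).
\end{equation}
Here $B_{\oz,L^*}(\rn)$ is the Banach completion of $H_{\oz,L^*}(\rn)$, normed by an infimum over all molecular decompositions. The case $\oz(t)=t$ was also found by Song and Xu \cite{sx}. Liang, Yang and Yuan \cite{lyy} extended \eqref{1.2} to operators satisfying Davies-Gaffney estimates on doubling spaces, again for concave $\oz$.

Concavity is what allows a functional to be tested on one ball at a time. Similar restrictions appear in the Campanato duality theorems for Musielak-Orlicz and variable exponent Hardy spaces \cite{ky,yy,ns}. Without concavity, Zhang, Huang, Yang and Yuan \cite{zhyy} described the duals of Hardy spaces of classical type by a supremum over all finite families of balls and coefficients.

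In this paper, we remove concavity from \eqref{1.2} and give explicit norms for both sides. We allow a Musielak-Orlicz function $\vz(x,t)$ and write $\vz(Q,t)$ for its integral over a dyadic cube $Q$. Let $o(Q)$ be the integral over $Q$ of the part of the dyadic area function of $f$ coming from subcubes of $Q$. The spaces $\bmo_{\vz,L}$ and $\vmo_{\vz,L}$ are defined through the integral of $\vz(x,f^\sharp(x))$, where
$$f^\sharp(x)\equiv\sup\{u>0:\ \vz(Q,u)\le1\ \text{and}\ \vz(Q,u)<u\,o(Q)\ \text{for some}\ Q\ni x\}.$$
This gives a Campanato norm for concave $\vz$, and the $L^{s'}$ norm of a Fefferman-Stein sharp function for $\vz=t^s$ with $s>1$. Next, let $\cp_k$ be the family of cubes at which the dyadic area function of $g$, summed from large scales to small, first exceeds $2^k$. We define $B_{\vz,L}$ by the modular
\begin{equation}\label{1.3}
\sum_{k\in\zz}\sum_{P\in\cp_k}\hv(P,2^k),\qquad
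\hv(P,s)\equiv\inf_{u\ge s,\ \vz(P,u)\le1}\frac su\,\vz(P,u).
\end{equation}
With $\vz$ in place of $\hv$, this sum is equivalent to the modular of $H_{\vz,L}$. Our main result, Theorem \ref{t4.1}, says that $B_{\vz,L^*}$ is the Banach completion of $H_{\vz,L^*}$ and that
$$(\vmo_{\vz,L})^*=B_{\vz,L^*},\qquad (B_{\vz,L^*})^*=(H_{\vz,L^*})^*=\bmo_{\vz,L}.$$
It covers all Orlicz functions of positive lower type and finite upper type, and all globally log-H\"older exponents with $0<p_-\le p_+<\fz$.

Formula \eqref{1.3} is a multiscale relative of Kalton's description of the envelope of an Orlicz sequence space by a convex minorant \cite{ka}. The main difficulty is that the stopping cubes depend on $g$, so that no form of convexity is apparent. We obtain one in Lemma \ref{l3.4} by a greedy packing, in the spirit of Edmonds \cite{ed}. The reduction to tent spaces follows \cite{cms,ddsty,jy}. The use of almost diagonal operators and of large subsets of cubes comes from Frazier and Jawerth \cite{fj}.

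Section \ref{s2} contains the assumptions and two almost diagonal estimates. In Section \ref{s3}, we prove the duality for tent spaces; see Theorem \ref{t3.1}. In Section \ref{s4}, we transfer it to $L$. We then check in Proposition \ref{p4.2} that our spaces are those of \cite{jy} when $\oz$ is concave. In that case \eqref{1.3} reduces to an integral of truncated Lusin area functions; see Corollary \ref{c4.1}.

We end with some conventions. We write $X\ls Y$ if $X\le CY$ with $C$ independent of the functions and cubes involved, and $X\sim Y$ if $X\ls Y\ls X$. We set $\sup\emptyset\equiv0$ and $\inf\emptyset\equiv\fz$. Pairings are sesquilinear, and equalities of spaces include equivalence of norms. A Banach space $B$ is the \emph{Banach completion} of a quasi-Banach space $H$ if $H$ is continuously and densely embedded in $B$ and $H^*=B^*$.

\section{Preliminaries}\label{s2}

In this section, we fix the setting and prove the two estimates which connect $L$ with tent spaces.

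\subsection{Dyadic cubes}

Let $(\cx,d)$ be a metric space with a Borel measure $\mu$ such that $\mu(\cx)=\fz$. Assume that $V(x,r)\equiv\mu(B(x,r))\in(0,\fz)$ and that, for some $D>0$, $V(x,\lz r)\ls\lz^DV(x,r)$ for all $\lz\ge1$. Fix $x_0\in\cx$.

By \cite[Theorem 2.2]{hk}, there are $\delta\in(0,1)$, $c_0,C_0>0$ and nested countable Borel partitions $\cd_j$, $j\in\zz$, of $\cx$ such that each $Q\in\cd_j$ satisfies
$$B(x_Q,c_0\ell(Q))\subset Q\subset B(x_Q,\ell(Q)/2),\qquad \ell(Q)\equiv C_0\delta^j,$$
for some point $x_Q$. On $\rn$, one may take the usual dyadic cubes. Let $\cd$ be the disjoint union of the $\cd_j$. We write $R\preceq Q$ if $R\subset Q$ and $\ell(R)\le\ell(Q)$. Maximality of cubes refers to this order, so the maximal members of any family are pairwise disjoint. Set
$$w(Q,R)\equiv\frac{[\ell(Q)+\ell(R)+d(x_Q,x_R)]^2}{\ell(Q)\ell(R)}.$$
The ball $B_{Q,R}\equiv B(x_R,\ell(Q)+\ell(R)+d(x_Q,x_R))$ contains $Q\cup R$, and
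\begin{equation}\label{2.1}
\mu(B_{Q,R})\ls w(Q,R)^D\mu(R),\qquad \sum_{R\in\cd}w(Q,R)^{-D-1}\ls1.
\end{equation}
The first bound is the doubling property. For the second, $w(Q,R)\le\Lambda$ forces $\Lambda^{-1}\le\ell(R)/\ell(Q)\le\Lambda$ and $d(x_Q,x_R)\le\Lambda\ell(R)$, which leaves at most $C\Lambda^D\log(2\Lambda)$ cubes $R$.

The symbol $\iint$ without a domain denotes integration over $\cx\times(0,\fz)$ against $d\mu\,dt/t$. Let $\ch$ be the corresponding $L^2$ space and $\la F,G\ra\equiv\iint F\overline G$. The boxes $W_Q\equiv Q\times[\ell(Q),\ell(Q)/\delta)$ partition $\cx\times(0,\fz)$. All functions $F$ on this set are assumed to be square integrable on each box. We put
$$\Pi_QF\equiv\chi_{W_Q}F,\qquad F_Q\equiv\mu(Q)^{-1/2}\|\Pi_QF\|_\ch .$$
We call $F$ \emph{finite} if it vanishes outside finitely many boxes. Fix finite unions of boxes $K_1\subset K_2\subset\cdots$ which exhaust $\cx\times(0,\fz)$.

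\subsection{The operator $L$}

\noindent{\bf Assumption (L).} The operator $L$ is injective and sectorial of angle $\nu<\pi/2$ in $L^2(\cx)$, and has a bounded $H_\fz$ functional calculus. Moreover, for some $c>0$, all closed sets $E,E'$ and all $t>0$,
$$\|\chi_Ee^{-tL}\chi_{E'}\|_{L^2\to L^2}\ls e^{-c\,d(E,E')^2/t}.$$

The operators \eqref{1.1} satisfy this assumption (see \cite{au}), and $L^*$ satisfies it whenever $L$ does.

Let $\psi(z)$ be the positive multiple of $e^{-z-1/z}$ with $\int_0^\fz\psi(t^2)^2\,dt/t=1$. For $M\in{\mathbb N}$, define
$$\qq_Lf(\cdot,t)\equiv\psi(t^2L)f,\qquad \qq_{L,M}f(\cdot,t)\equiv(t^2L)^Me^{-t^2L}f.$$
By McIntosh's theorem \cite{mc}, these operators are bounded from $L^2(\cx)$ to $\ch$. The operator $\pi_L\equiv(\qq_{L^*})^*$ is given by $\pi_LF=\int_0^\fz\psi(t^2L)F(\cdot,t)\,dt/t$, and the Calder\'on reproducing formula reads
\begin{equation}\label{2.2}
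\pi_L\qq_L=I,\qquad\pi_L\qq_{L,M}=c_MI\quad\text{with }c_M>0.
\end{equation}
Thus $P_L\equiv\qq_L\pi_L$ is a bounded projection in $\ch$ and $P_L^*=P_{L^*}$.

A bounded operator $T$ on $\ch$ is called \emph{$N$-almost diagonal} if $\|\Pi_QT\Pi_R\|\ls w(Q,R)^{-N}$ for all $Q,R\in\cd$.

\begin{lem}\label{l2.1}
Let $N\in{\mathbb N}$ and $M\ge2N+1$. Then $P_L$ and $\qq_{L,M}\pi_L$ are $N$-almost diagonal.
\end{lem}

\begin{proof}
The argument is standard. Let $\nu<\nu'<\theta<\pi/2$ and $a\equiv d(Q,R)$. For $z<0$, the Laplace transform of the semigroup gives
$$\|\chi_Qz(z-L)^{-1}\chi_R\|\ls e^{-ca|z|^{1/2}}.$$
This operator is holomorphic in $z$ and uniformly bounded for $|\arg z|\ge\nu'$. The two-constants theorem on the regions $\{r/2<|z|<2r,\ \nu'<\pm\arg z<\pi\}$, $r>0$, extends the estimate to $|\arg z|=\theta$, with a smaller $c$.

Let $\eta(z)$ be $\psi(z)$ or $z^Me^{-z}$, and let $\zeta(y)\equiv\min\{y,1/y\}$. For $|\arg z|=\theta$, we have $|\eta(z)|+|\psi(z)|\ls\zeta(|z|)^{2N+1}$. Also, $\zeta(t^2y)\zeta(s^2y)\le\zeta(t/s)^2$. With $r\equiv\max\{s,t\}$, the Cauchy integral therefore yields
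\begin{align*}
\|\chi_Q\eta(t^2L)\psi(s^2L)\chi_R\|
&\ls\zeta(t/s)^{2N}\int_0^\fz\zeta(r^2y)^{N+1}e^{-ca\sqrt y}\,\frac{dy}y\\
&\ls\zeta(t/s)^{2N}(1+a/r)^{-2N}.
\end{align*}
For $t\sim\ell(Q)$ and $s\sim\ell(R)$, the last expression is comparable to $w(Q,R)^{-N}$. Integration in $s$ and $t$ finishes the proof.
\end{proof}

\subsection{Musielak-Orlicz functions}

Let $\cm$ be the uncentered Hardy-Littlewood maximal operator and $\cm_\tau f\equiv[\cm(|f|^\tau)]^{1/\tau}$. For $\vz:\cx\times[0,\fz)\to[0,\fz)$, write $\vz(E,t)\equiv\int_E\vz(x,t)\,d\mu(x)$, $\vz(x,\fz)\equiv\fz$ and
$$\|f\|_{L(\vz)}\equiv\inf\Big\{\lz>0:\ \int_\cx\vz(x,|f(x)|/\lz)\,d\mu(x)\le1\Big\}.$$

\noindent{\bf Assumption (A).} The function $\vz$ is measurable and integrable on balls in $x$, continuous and strictly increasing in $t$, and $\vz(x,0)=0$. It is of lower type $p\in(0,1]$ and upper type $q\in[1,\fz)$, that is,
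$$\vz(x,st)\ls\max\{s^p,s^q\}\,\vz(x,t)\quad\text{for all }x\in\cx\text{ and }s,t>0.$$
Moreover, for some $\tau>0$ and all sequences $\{f_j\}$ of measurable functions,
\begin{equation}\label{2.3}
\Big\|\Big(\sum_j(\cm_\tau f_j)^2\Big)^{1/2}\Big\|_{L(\vz)}\ls\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L(\vz)}.
\end{equation}

\begin{rem}\label{r2.1}
Inequality \eqref{2.3} is the $\ell^{2/\tau}$-valued maximal inequality for $\vz(x,t^{1/\tau})$. Given the other conditions, it holds for small $\tau$ in each of the following cases.

(i) $\vz(x,t)=\oz(t)$ is independent of $x$. Here one applies Marcinkiewicz interpolation to the vector-valued inequality in $L^s(\cx)$, $1<s<\fz$, of \cite{gly}. Thus \emph{every Orlicz function of positive lower type and finite upper type is allowed}.

(ii) $\cx=\rn$ and the weights $\vz(\cdot,t)$ belong to some Muckenhoupt class $A_s$, uniformly in $t$; see \cite{lhy}.

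(iii) $\cx=\rn$ and $\vz(x,t)=t^{p(x)}$, where $p(\cdot)$ is globally log-H\"older continuous and $0<p_-\le p_+<\fz$; see \cite{cfmp}.
\end{rem}

Assumptions (L) and (A) are in force from now on. By the type conditions, $\|f\|_{L(\vz)}$ is bounded, or tends to $0$, exactly when $\int\vz(x,|f|)\,d\mu$ does. In particular, dominated convergence holds in $L(\vz)$. We set
$$b_Q\equiv\|\chi_Q\|_{L(\vz)}^{-1},\quad\text{so that}\quad\vz(Q,b_Q)=1.$$

\begin{lem}\label{l2.2}
Let $N_1\equiv D+2+D/\tau$. For all nonnegative numbers $\{c_Q\}_{Q\in\cd}$,
$$\Big\|\Big(\sum_Q\Big[\sum_Rw(Q,R)^{-N_1}c_R\Big]^2\chi_Q\Big)^{1/2}\Big\|_{L(\vz)}\ls\Big\|\Big(\sum_Qc_Q^2\chi_Q\Big)^{1/2}\Big\|_{L(\vz)}.$$
In particular, $b_Q\ls w(Q,R)^{N_1}b_R$.
\end{lem}

\begin{proof}
Let $f_i\equiv\sum_{R\in\cd_i}c_R\chi_R$. Take $x\in Q\in\cd_j$ and $R\in\cd_i$. Averaging over $B_{Q,R}$ gives $c_R\ls w(Q,R)^{D/\tau}\cm_\tau f_i(x)$. Since $w(Q,R)^{-1}\le\delta^{|i-j|}$, it follows from \eqref{2.1} that
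$$\sum_Rw(Q,R)^{-N_1}c_R\ls\sup_i\delta^{|i-j|}\cm_\tau f_i(x).$$
Square, sum over $j$ and apply \eqref{2.3}. The last assertion is the case of a single nonzero coefficient.
\end{proof}

\section{Tent spaces associated with $\vz$}\label{s3}

In this section, we determine the dual of the tent space, its Banach completion, and a predual of the latter. We first introduce the spaces involved. Set
$$SF\equiv\Big(\sum_{R\in\cd}F_R^2\chi_R\Big)^{1/2},\quad
S_QF\equiv\Big(\sum_{R\preceq Q}F_R^2\chi_R\Big)^{1/2},\quad
S^QF\equiv\Big(\sum_{R\succeq Q}F_R^2\Big)^{1/2}.$$
The first two are functions on $\cx$, and the third is a number.

The tent space $\tw$ consists of all $F$ with $\|F\|_\tw\equiv\|SF\|_{L(\vz)}<\fz$. It is a quasi-Banach space in which finite functions are dense. It agrees with the usual tent space, which is defined by the area function
$$\ca F(x)\equiv\Big(\int_0^\fz\int_{B(x,t)}|F(y,t)|^2\,\frac{d\mu(y)\,dt}{V(x,t)\,t}\Big)^{1/2}.$$
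Indeed, $(SF)^2\ls(\ca F)^2\ls\sum_Q[\sum_{R:\,w(Q,R)\le C}F_R]^2\chi_Q$, so Lemma \ref{l2.2} gives
\begin{equation}\label{3.1}
\|F\|_\tw\sim\|\ca F\|_{L(\vz)}.
\end{equation}

\begin{defn}\label{d3.1}
Let $o(F,Q)\equiv\int_QS_QF\,d\mu$. A pair $(Q,u)$ is \emph{active} for $F$ if
$$0<u\le b_Q\quad\text{and}\quad\vz(Q,u)<u\,o(F,Q).$$
Let $u_Q(F)$ be the supremum of such $u$, and let $F^\sharp\equiv\sup_Qu_Q(F)\chi_Q$. The space $\ts$ consists of all $F$ with
$$\|F\|_\ts\equiv\inf\Big\{\lz>0:\ \int_\cx\vz\big(x,(F/\lz)^\sharp(x)\big)\,d\mu(x)<1\Big\}<\fz.$$
For $c>1$, let $\cd(c)$ be the family of cubes $Q$ such that
$$\ell(Q)<1/c,\quad\text{or}\quad\ell(Q)>c,\quad\text{or}\quad Q\cap B(x_0,c)=\emptyset.$$
Define $F^\sharp_c$ and $\|F\|_{\sharp,c}$ in the same way as $F^\sharp$ and $\|F\|_\ts$, using only the cubes in $\cd(c)$. The space $\tv$ consists of all $F\in\ts$ with $\gamma(F)\equiv\lim_{c\to\fz}\|F\|_{\sharp,c}=0$.
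\end{defn}

\begin{rem}\label{r3.1}
If $\int\vz(x,F^\sharp)\,d\mu<1$, then no pair $(Q,b_Q)$ is active. From this one finds that
$$\|F\|_\ts=\sup_Q\frac{o(F,Q)}{\|\chi_Q\|_{L(\vz)}}$$
when $\vz$ is concave in $t$, and that
$$\|F\|_\ts=\Big\|\sup_Q\frac{o(F,Q)}{\mu(Q)}\chi_Q\Big\|_{L^{s/(s-1)}(\cx)}$$
when $\vz(x,t)=t^s$ with $s>1$.
\end{rem}

\begin{defn}\label{d3.2}
For $Q\in\cd$ and $s>0$, let
$$\hv(Q,s)\equiv s\inf_{s\le u\le b_Q}\frac{\vz(Q,u)}u\in(0,\fz].$$
Suppose that $S^QG<\fz$ for all $Q$. Every cube $Q$ with $S^QG>2^k$ then lies below a maximal such cube. Let $\cp_k(G)$ be the family of these maximal cubes, and set
$$m(G)\equiv\sum_{k\in\zz}\sum_{P\in\cp_k(G)}\hv(P,2^k).$$
If $S^QG=\fz$ for some $Q$, set $m(G)\equiv\fz$. The space $\tb$ consists of all $G$ with
$\|G\|_\tb\equiv\inf\{\lz>0:\ m(G/\lz)\le1\}<\fz$.
\end{defn}

The quotient $\hv(Q,s)/s$ is nondecreasing in $s$, and it is finite exactly when $s\le b_Q$. Also,
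\begin{equation}\label{3.2}
\sum_i\hv(P_i,s)\le\hv(Q,s)\quad\text{for disjoint cubes }P_i\preceq Q,
\end{equation}
because any $u$ allowed for $Q$ is allowed for each $P_i$. Hence $m(G)$ increases with $|G|$. Moreover,
\begin{equation}\label{3.3}
m(\chi_{K_j}G)\uparrow m(G)\quad\text{and}\quad\|\chi_{K_j}G\|_\tb\uparrow\|G\|_\tb.
\end{equation}
Indeed, each $P\in\cp_k(G)$ belongs to $\cp_k(\chi_{K_j}G)$ for large $j$. If instead $S^QG=\fz$ for some $Q$, then taking $2^k>b_Q$ shows that $m(\chi_{K_j}G)=\fz$ for large $j$.

\begin{thm}\label{t3.1}
The functionals $\|\cdot\|_\ts$ and $\|\cdot\|_\tb$ are equivalent to complete norms. The space $\tb$ is the Banach completion of $\tw$, and finite functions are dense in it. Under the pairing $\la\cdot,\cdot\ra$,
$$(\tw)^*=(\tb)^*=\ts\quad\text{and}\quad(\tv)^*=\tb.$$
\end{thm}

The proof rests on four lemmas. For given $F$, let $O_k$ be the union of the cubes $Q$ for which some pair $(Q,u)$ with $2^k<u\le2^{k+1}$ is active. It is an increasing union of finite disjoint unions of such cubes. By the upper type condition,
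\begin{equation}\label{3.4}
\int_\cx\vz(x,F^\sharp)\,d\mu\ls\sum_{k\in\zz}\vz(O_k,2^k).
\end{equation}
The same holds for $F_c^\sharp$ if only the cubes in $\cd(c)$ are used.

\begin{lem}\label{l3.1}
For $F\in\ts$, let $\Delta(F)$ be the infimum of $\|F-F_0\|_\ts$ over all finite $F_0$. Then $\Delta(F)\le\gamma(F)\le2\Delta(F)$.
\end{lem}

\begin{proof}
Let $\lz>\gamma(F)$, and choose $c$ with $\int\vz(x,(F/\lz)_c^\sharp)\,d\mu<1$. Put $F_j\equiv(1-\chi_{K_j})F/\lz$. For each $Q$, we have $o(F,Q)<\fz$, so $o(F_j,Q)\to0$ by dominated convergence. Since $\vz(Q,u)/u$ is positive and continuous on $(0,b_Q]$, it follows that $u_Q(F_j)\to0$. Only finitely many cubes lie outside $\cd(c)$. Hence, for large $j$,
$$\int\vz(x,F_j^\sharp)\,d\mu\le\int\vz(x,(F/\lz)_c^\sharp)\,d\mu+\sum_{Q\notin\cd(c)}\vz(Q,u_Q(F_j))<1.$$
Thus $\Delta(F)\le\lz$.

For the other inequality, we claim that $\int\vz(x,H_c^\sharp)\,d\mu\to0$ as $c\to\fz$ whenever $H$ is finite. First, $1\notin L(\vz)$. Otherwise $\|1-\chi_{B(x_0,r)}\|_{L(\vz)}\to0$ as $r\to\fz$, whereas $\cm_\tau(1-\chi_{B(x_0,r)})\equiv1$ because $\mu(\cx)=\fz$; this contradicts \eqref{2.3}.

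For large $c$, a cube $Q\in\cd(c)$ with $o(H,Q)>0$ satisfies $\ell(Q)>c$ and contains one of finitely many fixed cubes. Therefore $\cm_\tau\chi_Q\gtrsim1$ on $B(x_0,c/4)$, and
$$b_Q\le\beta_c\equiv C\|\chi_{B(x_0,c/4)}\|_{L(\vz)}^{-1}\to0.$$
The sets $O_k$ formed with $H$ and $\cd(c)$ are empty when $2^k\ge\beta_c$. They satisfy $\vz(O_k,2^k)\le2^{k+1}\|SH\|_{L^1}$ by the definition of active pairs. Now \eqref{3.4} proves the claim.

Let $F=F_0+F_1$ with $F_0$ finite, and let $\lz>2\|F_1\|_\ts$. A pair which is active for $F/\lz$ is active for $2F_0/\lz$ or for $2F_1/\lz$. By the claim, $\int\vz(x,(F/\lz)^\sharp_c)\,d\mu<1$ for large $c$. Thus $\gamma(F)\le\lz$.
\end{proof}

\begin{lem}\label{l3.2}
For all $F\in\ts$ and $G\in\tb$, $\iint|FG|\ls\|F\|_\ts\|G\|_\tb$.
\end{lem}

\begin{proof}
We may assume that $\int\vz(x,F^\sharp)\,d\mu<1$ and $m(G)\le1$. Each cube $Q$ with $G_Q>0$ satisfies $2^k<S^QG\le2^{k+1}$ for exactly one $k$, and then lies below exactly one $P\in\cp_k(G)$. The sum of $G_Q^2\chi_Q$ over the cubes belonging to a given $(k,P)$ is at most $4^{k+1}$. So the Cauchy-Schwarz inequality gives
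$$\iint|FG|\le\int_\cx\sum_QF_QG_Q\chi_Q\,d\mu\le2\sum_k\sum_{P\in\cp_k(G)}2^ko(F,P).$$

Write $u_P\equiv u_P(F)$. If $u_P<2^k$, then no pair $(P,u)$ with $2^k\le u\le b_P$ is active. Hence $2^ko(F,P)\le\hv(P,2^k)$, and these terms add up to at most $1$.

Suppose that $u_P\ge2^k$. The pair $(P,u_P)$ is not active: this follows from continuity if $u_P<b_P$, and from Remark \ref{r3.1} if $u_P=b_P$. Since $p\le1$ and $F^\sharp\ge u_P$ on $P$, the lower type condition yields
$$2^ko(F,P)\le\Big(\frac{2^k}{u_P}\Big)^p\vz(P,u_P)\ls\int_P\Big(\frac{2^k}{F^\sharp}\Big)^p\vz(x,F^\sharp)\,d\mu.$$
The cubes in $\cp_k(G)$ are disjoint, so these terms add up to at most a constant times
$$\int_\cx\sum_{k:\,2^k\le F^\sharp(x)}\Big(\frac{2^k}{F^\sharp(x)}\Big)^p\vz(x,F^\sharp(x))\,d\mu(x)\ls1.$$
This proves the lemma.
\end{proof}

We next introduce the dual norms
$$\|F\|_*\equiv\sup_{\|G\|_\tw\le1}\iint|FG|,\qquad\|G\|_{**}\equiv\sup_{\|F\|_*\le1}\iint|FG|.$$
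By monotone convergence, finite functions suffice in both suprema.

\begin{lem}\label{l3.3}
For all $F$, $\|F\|_\ts\ls\|F\|_*$.
\end{lem}

\begin{proof}
It suffices to show that $\int\vz(x,F^\sharp)\,d\mu\ge1$ implies $\|F\|_*\gtrsim1$. By \eqref{3.4}, there are finitely many active pairs $(P_i,u_i)$ with two properties. First, the cubes $P_i$ whose $u_i$ lie in the same interval $(2^k,2^{k+1}]$ are disjoint. Second, $\sum_i\vz(P_i,u_i)\ge c_1$, where $c_1>0$ depends only on $\vz$. Each term is at most $1$, so after discarding some pairs we have
$$c_1\le\sum_i\vz(P_i,u_i)\le c_1+1.$$
The function $h\equiv\sum_iu_i\chi_{P_i}$ is at most $4\max_iu_i\chi_{P_i}$. Hence $\|h\|_{L(\vz)}\ls1$. The chosen pairs remain active for $\chi_{K_j}F$ when $j$ is large, so we may assume that $F$ is finite.

Let $f_i\equiv S_{P_i}F$. For $Q\preceq P_i$ with $F_Q>0$, put
$$v_{i,Q}\equiv\Big(\frac2{\mu(Q)}\int_Qf_i^{1/2}\,d\mu\Big)^2,\quad a_{i,Q}\equiv\frac{F_Q}{v_{i,Q}},\quad E_{i,Q}\equiv\{x\in Q:\ f_i(x)\le v_{i,Q}\}.$$
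For other $Q$, put $a_{i,Q}\equiv0$ and $E_{i,Q}\equiv Q$. Chebyshev's inequality and the definition of $f_i$ give
\begin{equation}\label{3.5}
\mu(E_{i,Q})\ge\mu(Q)/2,\qquad\sum_Qa_{i,Q}^2\chi_{E_{i,Q}}\le\chi_{P_i}.
\end{equation}
Let $f_i^*$ be the square of the dyadic maximal function of $f_i^{1/2}$. Then $v_{i,Q}\le4f_i^*$ on $Q$, and $\int f_i^*\,d\mu\le4\int f_i\,d\mu$ by Doob's inequality. Therefore
\begin{equation}\label{3.6}
\sum_Q\mu(Q)F_Qa_{i,Q}\ge\frac14\int_{P_i}\frac{f_i^2}{f_i^*}\,d\mu\ge\frac{(\int f_i\,d\mu)^2}{4\int f_i^*\,d\mu}\ge\frac{o(F,P_i)}{16}.
\end{equation}

Let $G$ be the finite function which is a nonnegative multiple of $F$ on each box and has $G_Q=\sum_iu_ia_{i,Q}$. Since the pairs are active, \eqref{3.6} gives $\iint|FG|\ge c_1/16$. On the other hand, let $h_Q\equiv\sum_{i:\,P_i\succeq Q}u_i$. Then $h_Q\le h$ on $Q$, and $G_Q^2\le h_Q\sum_iu_ia_{i,Q}^2$. Since $\chi_Q\ls\cm_\tau\chi_{E_{i,Q}}$, we deduce from \eqref{2.3} and \eqref{3.5} that
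$$\|G\|_\tw\ls\Big\|\Big(\sum_{i,Q}h_Qu_ia_{i,Q}^2\chi_{E_{i,Q}}\Big)^{1/2}\Big\|_{L(\vz)}\le\|h\|_{L(\vz)}\ls1.$$
Thus $\|F\|_*\gtrsim1$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{l3.4}
Let $G=\sum_{i=1}^J\lz_iG_i$, where the $G_i$ are finite, $\lz_i>0$ and $\sum_i\lz_i=1$. Then
$$m(G)\le2\sum_{i=1}^J\lz_i\,m(2G_i).$$
\end{lem}

\begin{proof}
Assume that the right-hand side is finite. Write $\cp_k\equiv\cp_k(G)$ and $\Theta_k(Q)\equiv2^{-k}\hv(Q,2^k)$, which is nondecreasing in $k$. Let ${\mathcal E}$ be the finite set of cubes $Q$ such that some $G_i$ is nonzero on $W_Q$. It contains all $\cp_k$ and all $\cp_k(2G_i)$. For $P\in\cp_k$, Minkowski's inequality gives
\begin{equation}\label{3.7}
2^{k+1}<\sum_i\lz_iS^P(2G_i).
\end{equation}
In particular, $P$ lies below a member of some $\cp_k(2G_i)$, and so $\Theta_k(P)<\fz$.

We construct numbers $\sigma(k,P)\ge0$, for $k\in\zz$ and $P\in\cp_k$, such that
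\begin{equation}\label{3.8}
\sum_{k\le l}\ \sum_{P\in\cp_k,\,P\preceq Q}\sigma(k,P)\le\Theta_l(Q)\quad\text{for all }Q\in{\mathcal E}\text{ and }l\in\zz.
\end{equation}
Each $\cp_k$ is finite, and $\cp_k=\emptyset$ for large $k$. Hence the pairs $(k,P)$ can be listed in a sequence along which $k$ is nonincreasing. Start with $\sigma\equiv0$. Go through the list, and make each $\sigma(k,P)$ in turn as large as \eqref{3.8} permits. The resulting $\sigma$ satisfies \eqref{3.8} by monotone convergence.

The constraints restricting $\sigma(k,P)$ are those with $Q\succeq P$ and $2^k\le2^l\le b_Q$. They are finite in number and include the one with $(Q,l)=(P,k)$. So one of them is an equality just after $\sigma(k,P)$ is chosen. At that moment, $\sigma(j,\cdot)=0$ for all $j<k$. Since $\Theta_k\le\Theta_l$, we obtain a cube $Q=Q(k,P)\succeq P$ with
$$\Theta_k(Q)\le\sum_{j\ge k}\ \sum_{R\in\cp_j,\,R\preceq Q}\sigma(j,R).$$
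Fix $k$ and sum this over the maximal members of $\{Q(k,P):P\in\cp_k\}$. By \eqref{3.2},
$$\sum_{P\in\cp_k}\Theta_k(P)\le\sum_{j\ge k}\sum_{R\in\cp_j}\sigma(j,R).$$
Multiplying by $2^k$ and summing over $k$, we find that
\begin{equation}\label{3.9}
m(G)\le2\sum_k\sum_{P\in\cp_k}2^k\sigma(k,P).
\end{equation}

For every $s\ge0$, we have $s-2^k\le\sum_{l\ge k,\,2^l<s}2^l$. Thus, by \eqref{3.7}, each $P\in\cp_k$ satisfies
$$2^k\le\sum_i\lz_i\sum_{l\ge k}\ \sum_{Q\in\cp_l(2G_i),\,Q\succeq P}2^l.$$
Insert this into \eqref{3.9}, change the order of summation and use \eqref{3.8}. This gives
$$m(G)\le2\sum_i\lz_i\sum_l\sum_{Q\in\cp_l(2G_i)}2^l\Theta_l(Q)=2\sum_i\lz_i\,m(2G_i),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
\emph{Step 1: the dual of $\tw$.} Let $\|G\|_\tw\le1$. Then $S^QG\le b_Q$ for all $Q$, so $\hv(P,2^k)\le\vz(P,2^k)$ for $P\in\cp_k(G)$. By the lower type condition,
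$$m(G)\le\sum_k\vz(\{SG>2^k\},2^k)\ls\int_\cx\vz(x,SG)\,d\mu\ls\|G\|_\tw^p.$$
Hence there is $\epsilon>0$ such that
\begin{equation}\label{3.10}
m(2G)\le1/2\quad\text{whenever }\|G\|_\tw\le\epsilon.
\end{equation}
In particular, $\|G\|_\tb\ls\|G\|_\tw$. Lemmas \ref{l3.2} and \ref{l3.3} now give $\|F\|_*\sim\|F\|_\ts$.

By the Riesz theorem on each box, every bounded functional on $\tw$ has the form $\la\cdot,F\ra$ on finite functions. Since $\|G\|_\tw$ depends only on $|G|$, its norm is $\|F\|_*$. Thus $(\tw)^*=\ts$.

\emph{Step 2: the norm of $\tb$.} On finite functions, let $\|G\|_e$ be the infimum of $\sum_i\|G_i\|_\tw$ over all finite decompositions $G=\sum_iG_i$ into finite functions. This is the largest seminorm dominated by $\|\cdot\|_\tw$. By the Hahn-Banach theorem and Step 1, $\|G\|_e=\|G\|_{**}$. We record the following consequence.

\smallskip
(E) \emph{A seminorm on finite functions which is at most $C\|\cdot\|_\tw$ is at most $C\|\cdot\|_{**}$.}
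\smallskip

If $\|G\|_e<\epsilon$, then $G$ is a convex combination of finite functions of quasi-norm at most $\epsilon$. So $m(G)\le1$ by \eqref{3.10} and Lemma \ref{l3.4}. Hence $\|G\|_\tb\ls\|G\|_{**}$ for finite $G$, and for all $G$ by \eqref{3.3}. Lemmas \ref{l3.2} and \ref{l3.3} give the converse. Therefore
$$\|G\|_\tb\sim\|G\|_{**}.$$
The norm $\|\cdot\|_{**}$ is a lattice norm with the Fatou property, so it is complete.

\emph{Step 3: density of finite functions in $\tb$.} Let $\kappa\equiv\max\{2,q\}$, and let $E_1,\dots,E_J$ be disjoint finite unions of boxes. Take a finite $H$ with $\|H\|_\tw=1$, and put
$$f\equiv SH,\qquad f_i\equiv S(\chi_{E_i}H),\qquad\alpha_i\equiv\int_{\{f>0\}}(f_i/f)^\kappa\vz(x,f)\,d\mu.$$
Since $\sum_if_i^2\le f^2$, we have $\sum_i\alpha_i\le1$. The upper type condition gives $\vz(x,\lz f_i)\ls[1+(\lz f_i/f)^\kappa]\vz(x,f)$ where $f>0$. Choosing $\lz=\alpha_i^{-1/\kappa}$ when $f_i\ne0$, we see that $\|f_i\|_{L(\vz)}\ls\alpha_i^{1/\kappa}$. By H\"older's inequality and (E), all finite $H$ satisfy
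\begin{equation}\label{3.11}
\sum_{i=1}^J\|\chi_{E_i}H\|_{**}\ls J^{1-1/\kappa}\|H\|_{**}.
\end{equation}

Let $G\in\tb$, and suppose that $\|(1-\chi_{K_j})G\|_{**}>\eta>0$ for all $j$. By the Fatou property, there are disjoint finite unions of boxes $E_1,E_2,\dots$ with $\|\chi_{E_i}G\|_{**}>\eta$. For large $J$, this contradicts \eqref{3.11} with $H=\chi_{E_1\cup\dots\cup E_J}G$. Hence $\chi_{K_j}G\to G$ in $\tb$.

\emph{Step 4: conclusion.} The embedding $\tw\subset\tb$ is continuous and dense. By Step 1 and Lemma \ref{l3.2}, $(\tb)^*=\ts=(\tw)^*$, so $\tb$ is the Banach completion of $\tw$.

By Lemma \ref{l3.1}, $\tv$ is the closure of the finite functions in $\ts$. A bounded functional on it has the form $\la\cdot,G\ra$ on finite functions, and its norm with respect to $\|\cdot\|_*$ equals $\|G\|_{**}$. Together with Step 2 and Lemma \ref{l3.2}, this shows that $(\tv)^*=\tb$.
\end{proof}

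\begin{rem}
By \eqref{3.1}, Lemma \ref{l3.1} and Theorem \ref{t3.1}, none of the four tent spaces depends on the choice of the dyadic cubes.
\end{rem}

\section{Dual spaces of $\vmo_{\vz,L}$}\label{s4}

In this section, we pass from tent spaces to spaces associated with $L$. Fix an integer $N\ge N_1+2D+1$. We let an $N$-almost diagonal operator $T$ act on functions outside $\ch$ by
\begin{equation}\label{4.1}
\Pi_QTF\equiv\sum_R\Pi_QT\Pi_RF.
\end{equation}

\begin{lem}\label{l4.1}
Let $T$ be $N$-almost diagonal, and let $Y$ be one of $\tw$, $\tb$, $\ts$ and $\tv$. Then \eqref{4.1} converges absolutely for $F\in Y$, and $T$ is bounded on $Y$. Moreover, $\la TF,G\ra=\la F,T^*G\ra$ for $F\in\ts$ and $G\in\tb$.
\end{lem}

\begin{proof}
Suppose that $\|\Pi_QH\|_\ch\le\sum_Rw(Q,R)^{-N}\|\Pi_RG\|_\ch$ for all $Q$. By \eqref{2.1} and Lemma \ref{l2.2}, $\|H\|_\tw\ls\|G\|_\tw$. This settles the case $Y=\tw$.

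Taking $H$ proportional to $F$ on each box, we also get
$$\sum_{Q,R}w(Q,R)^{-N}\|\Pi_QF\|_\ch\|\Pi_RG\|_\ch\ls\|F\|_*\|G\|_\tw.$$
The left-hand side is a seminorm in $G$. By (E) and monotone convergence, $\|G\|_\tw$ may be replaced by $\|G\|_{**}$. Since $w$ is symmetric, this proves the assertions for $\ts$ and $\tb$, as well as the adjoint relation.

Finally, $\|\Pi_QH\|_*\le\mu(Q)^{1/2}b_Q\|\Pi_QH\|_\ch$ for every $H$. If $F$ is finite, then \eqref{2.1} and the last assertion of Lemma \ref{l2.2} give $\sum_Q\|\Pi_QTF\|_*<\fz$, and so $TF\in\tv$. Hence $T$ preserves $\tv$.
\end{proof}

By Lemmas \ref{l2.1} and \ref{l4.1}, $P_L$ is bounded on the four tent spaces. The identity $P_L^2=P_L$ extends to $\tb$ by density, and then to $\ts$ by duality. As in \cite{aa}, we realize the spaces associated with $L$ as ranges of this projection.

\begin{defn}\label{d4.1}
With the norms inherited from the tent spaces, let
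$$H_{\vz,L}\equiv P_L\tw,\quad B_{\vz,L}\equiv P_L\tb,\quad\bmo_{\vz,L}\equiv P_L\ts,\quad\vmo_{\vz,L}\equiv P_L\tv.$$
A function $f\in L^2(\cx)$ is identified with $\qq_Lf$.
\end{defn}

By \eqref{2.2}, $\la\qq_Lf,\qq_{L^*}g\ra=\int_\cx f\overline g\,d\mu$, so the tent space pairing extends that of $L^2(\cx)$. The next result expresses the norms through the heat semigroup.

\begin{prop}\label{p4.1}
Let $Y$ be as in Lemma \ref{l4.1} and $M\ge2N+1$. A function $f\in L^2(\cx)$ belongs to $P_LY$ if and only if $\qq_{L,M}f\in Y$, and then $\|\qq_Lf\|_Y\sim\|\qq_{L,M}f\|_Y$. Such functions are dense in $H_{\vz,L}$, $B_{\vz,L}$ and $\vmo_{\vz,L}$.
\end{prop}

\begin{proof}
By \eqref{2.2}, for every $M\in{\mathbb N}$,
\begin{equation}\label{4.2}
\qq_{L,M}f=(\qq_{L,M}\pi_L)\qq_Lf,\qquad c_M\qq_Lf=P_L\qq_{L,M}f.
\end{equation}
Lemmas \ref{l2.1} and \ref{l4.1} give the first assertion. The second holds because finite functions $F$ are dense in $\tw$, $\tb$ and $\tv$, and $P_LF=\qq_L(\pi_LF)$ with $\pi_LF\in L^2(\cx)$.
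\end{proof}

We can now prove our main result.

\begin{thm}\label{t4.1}
Let $L$ satisfy Assumption (L) and $\vz$ satisfy Assumption (A).

{\rm(i)} The space $B_{\vz,L^*}$ is the Banach completion of $H_{\vz,L^*}$, and
$$(H_{\vz,L^*})^*=(B_{\vz,L^*})^*=\bmo_{\vz,L}.$$

{\rm(ii)} $(\vmo_{\vz,L})^*=B_{\vz,L^*}$. More precisely, every $G\in B_{\vz,L^*}$ defines a bounded functional $\la\cdot,G\ra$ on $\vmo_{\vz,L}$. Every bounded functional $\Lambda$ on $\vmo_{\vz,L}$ arises from exactly one such $G$, and
$$\|\Lambda\|\sim\inf\Big\{\lz>0:\ \sum_{k\in\zz}\ \sum_{P\in\cp_k(G/\lz)}\hv(P,2^k)\le1\Big\}.$$

{\rm(iii)} For $F\in\bmo_{\vz,L}$, $\dist(F,\vmo_{\vz,L})\sim\gamma(F)$.
\end{thm}

\begin{proof}
We start with (ii). By Lemma \ref{l3.2}, $G\in B_{\vz,L^*}$ defines a functional of norm at most $C\|G\|_\tb$. Conversely, let $\Lambda\in(\vmo_{\vz,L})^*$. By Lemma \ref{l4.1} and Theorem \ref{t3.1}, $\Lambda\circ P_L=\la\cdot,G_0\ra$ on $\tv$, where $\|G_0\|_\tb\ls\|\Lambda\|$. Put $G\equiv P_{L^*}G_0$. Then $\|G\|_\tb\ls\|\Lambda\|$, and for $F\in\vmo_{\vz,L}$,
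$$\Lambda(F)=\la F,G_0\ra=\la P_LF,G_0\ra=\la F,G\ra.$$
If $G\in B_{\vz,L^*}$ annihilates $\vmo_{\vz,L}$, then $\la F,G\ra=\la P_LF,G\ra=0$ for all finite $F$. So $G=0$, which proves uniqueness.

The same argument, applied to $(\tw)^*=(\tb)^*=\ts$, gives the dualities in (i). Since $\tw$ is dense in $\tb$, the space $H_{\vz,L^*}$ is dense in $B_{\vz,L^*}$. This proves (i).

Finally, $F-P_LF_0=P_L(F-F_0)$ for $F\in\bmo_{\vz,L}$ and $F_0\in\tv$. Hence the distances from $F$ to $\vmo_{\vz,L}$ and to $\tv$ are comparable, and (iii) follows from Lemma \ref{l3.1}.
\end{proof}

Distance formulas like (iii), for spaces normed by a supremum, are studied in \cite{pe}. We next verify that Theorem \ref{t4.1} contains \eqref{1.2}.

\begin{prop}\label{p4.2}
Let $L$ be as in \eqref{1.1} and $\vz(x,t)=\oz(t)$, with $\oz$ concave as in \cite{jy}. Then $H_{\vz,L}$, $B_{\vz,L}$, $\bmo_{\vz,L}$ and $\vmo_{\vz,L}$ are canonically isomorphic to the spaces $H_{\oz,L}(\rn)$, $B_{\oz,L}(\rn)$, $\bmo_{\rho,L}(\rn)$ and $\vmo_{\rho,L}(\rn)$ of \cite{jy}, respectively.
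\end{prop}

\begin{proof}
In \cite{jy}, $H_{\oz,L}(\rn)$ is the completion of the set of $f\in L^2(\rn)$ with finite quasi-norm $\|\ca(\qq_{L,1}f)\|_{L(\oz)}$. The tent space $T^\fz_\oz$ is normed by $\sup_B|B|^{-1/2}\rho(|B|)^{-1}\|\chi_{\widehat B}F\|_\ch$, where $\widehat B$ is the tent over the ball $B$. We use the following facts from \cite{jy}, with $M$ large.

(a) The operator $G\mapsto\int_0^\fz(t^2L)^Me^{-t^2L}G(\cdot,t)\,dt/t$ is bounded from $\tw$ to $H_{\oz,L}(\rn)$ (Proposition 4.1 there).

(b) $H_{\oz,L}(\rn)$ is continuously and densely embedded in $B_{\oz,L}(\rn)$, and both have the dual $\bmo_{\rho,L^*}(\rn)$ (Lemmas 4.2 and 4.3 there, and \cite{jy0}).

(c) A function $f\in L^2(\rn)$ lies in $\vmo_{\rho,L}(\rn)$ exactly when $\qq_{L,M}f$ lies in the closure in $T^\fz_\oz$ of the compactly supported elements of $\ch$. The norms are equivalent, and such $f$ are dense (Lemma 3.1, Theorem 3.1 and Lemma 4.4 there).

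Let $f\in L^2(\rn)$. The images of $\chi_{K_j}\qq_Lf$ under the operator in (a) converge in $L^2(\rn)$ to $c_Mf$. So (a), Fatou's lemma and the second identity in \eqref{4.2} give
\begin{equation}\label{4.3}
\|\qq_{L,1}f\|_\tw\sim\|\qq_Lf\|_\tw.
\end{equation}
Thus the Hardy spaces agree. By (b) and Theorem \ref{t4.1}(i), so do their Banach completions and their duals.

By (c) and Proposition \ref{p4.1}, it remains to show that $\ts=T^\fz_\oz$. We have $\|\chi_Q\|_{L(\oz)}=|Q|\rho(|Q|)$, and $\rho$ is nondecreasing and doubling. Hence Remark \ref{r3.1} and the Cauchy-Schwarz inequality give $\|F\|_\ts\ls\|F\|_{T_\oz^\fz}$.

Conversely, let $G$ be supported in $\widehat B$ with $\|G\|_\ch\le1$. Then $\ca G$ vanishes outside $B$ and $\|\ca G\|_{L^2}\ls1$. By Jensen's inequality, $\|G\|_\tw\ls|B|^{1/2}\rho(|B|)$. Therefore $\|F\|_{T^\fz_\oz}\ls\|F\|_*\sim\|F\|_\ts$.
\end{proof}

For concave $\oz$, the norm of the dual space takes a particularly simple form.

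\begin{cor}\label{c4.1}
Let $L$ and $\oz$ be as in Proposition \ref{p4.2}. For all $g\in L^2(\rn)$,
$$\|g\|_{B_{\oz,L}(\rn)}\sim\int_0^\fz\!\!\int_{\rn}\bigg(\iint_{\substack{|x-y|<t\\ \rho(t^n)>\lz}}|t^2Le^{-t^2L}g(y)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg)^{1/2}dx\,d\lz,$$
where one side is finite exactly when the other is.
\end{cor}

\begin{proof}
We first show that $\|\qq_Lg\|_\tb\sim\|\qq_{L,1}g\|_\tb$. The bound $\ls$ follows from \eqref{4.2}. For finite $G$, \eqref{4.3} gives $\|\qq_{L,1}\pi_LG\|_{**}\ls\|G\|_\tw$, and hence $\|\qq_{L,1}\pi_LG\|_{**}\ls\|G\|_{**}$ by (E). Taking $G=\chi_{K_j}\qq_Lg$ and using Fatou's lemma, we get the other bound.

Now let $G\in\ch$. By concavity, $\hv(Q,s)=s/b_Q=s|Q|\rho(|Q|)$ for $s\le b_Q$. Put
$$m_1(G)\equiv\sum_k\sum_{P\in\cp_k(G)}2^k|P|\rho(|P|).$$
Then $m_1(G)\le1$ exactly when $m(G)\le1$, and $m_1(2G)=2m_1(G)$. So $\|G\|_\tb\sim m_1(G)$.

Let $\Omega_\lz$ be the union of the boxes $W_Q$ with $\rho(|Q|)>\lz$. Since $\rho$ is nondecreasing, the set $\{S(\chi_{\Omega_\lz}G)>2^k\}$ is the union of those $P\in\cp_k(G)$ with $\rho(|P|)>\lz$. Hence
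$$m_1(G)=\int_0^\fz\sum_k2^k|\{S(\chi_{\Omega_\lz}G)>2^k\}|\,d\lz\sim\int_0^\fz\|\ca(\chi_{\Omega_\lz}G)\|_{L^1}\,d\lz,$$
by \eqref{3.1} for $L^1$. Since $\rho(t^n)\sim\rho(|Q|)$ on $W_Q$, the choice $G=\qq_{L,1}g$ and a rescaling of $\lz$ finish the proof.
\end{proof}

\begin{rem}
We close with two cases outside the range of \eqref{1.2}.

(i) If $\vz$ is of lower type $1$, then $\hv\gtrsim\vz$, and so $\tb=\tw$. Thus $(\vmo_{\vz,L})^*=H_{\vz,L^*}$. This applies to $t\log(e+t)$, and to the exponents in Remark \ref{r2.1}(iii) with $p_-=1<p_+$.

(ii) Let $\vz(x,t)=t^{1/2}+t^2$, so that $H_{\vz,L}=H_L^{1/2}\cap L^2(\cx)$, where $H^s_L\equiv H_{t^s,L}$. With $v\equiv\mu(Q)$, we have $b_Q\sim\min\{v^{-2},v^{-1/2}\}$ and
$$\hv(Q,s)=sv\min_{s\le u\le b_Q}(u^{-1/2}+u)\sim sv^2+sv+s^2v\quad\text{for }s\le b_Q.$$
The three terms correspond to the functions $t^{1/2}$, $t$ and $t^2$. Hence
$$(\vmo_{\vz,L})^*=B_{t^{1/2},L^*}\cap H^1_{L^*}\cap L^2(\cx).$$
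\end{rem}

\end{document}
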